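\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\frob}{\mathrm{frob}}
\newcommand{\orc}{\widehat{\beta}^{\mathrm{oracle}}}
\newcommand{\iter}[1]{\widehat{\beta}^{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{Projected block indicators give a short proof of the strong oracle
property for the folded concave Laplacian spectral penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Block diagonal sparsity can be learned by applying a concave penalty to the eigenvalues of a graph Laplacian.
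Carmichael (2021) showed that a reweighted Lasso algorithm for this penalty reaches the block oracle estimator in two steps.
We give a short, self-contained proof of that theorem in both its operator norm and Frobenius norm forms.
We project the indicators of the true blocks onto the bottom Laplacian eigenspace, and read every required bound on the Lasso weights from the hat matrix formula of least squares.
The argument also improves the constants.
\end{abstract}

\section{Introduction}

Many statistical parameters, such as the entries of a correlation matrix, are indexed by pairs of variables and so form a weighted graph.
When this graph is disconnected the parameter is \textit{block diagonal} after reordering the variables.
An analyst who knew the blocks could fix every between block entry at zero and fit the remaining entries without a penalty.
The result is called the \textit{block oracle} estimator.

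\citet{carmichael2021} introduced the \textit{folded concave Laplacian spectral} (FCLS) penalty for the case of unknown blocks, along with a \textit{local linear approximation} (LLA) algorithm that solves one weighted Lasso problem per step.
The main result of that paper, its Theorem 3.2, says that two steps from a good initializer return the block oracle exactly.
Most of the work lies in showing that the Lasso weights are large between blocks and small within blocks.
This paper gives a simpler way to do that work.

\subsection{Contributions and outline}

The original proof rotates the eigenvectors of the target to align them with those of the initializer.
It uses two Davis--Kahan theorems: Theorem 2 of \citet{yu2015} for the Frobenius norm, and a variant for the operator norm (Lemma C.2 there) built on three lemmas of \citet{chen2020}.
It then shows that the weights do not depend on the eigenbasis, and transfers the eigenvector error to the weights by separate maximum, second power and fourth power estimates (Propositions 2.1, C.2, C.3 and Lemma C.1 there).

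We replace this chain with one identity.
Let $P$ project onto the bottom eigenspace of the current Laplacian, let $U$ hold the normalized indicators of the true blocks, and put $X = PU$.
The columns of $X$ are a nearly orthonormal basis of that eigenspace, so
\[
P = X (X^T X)^{-1} X^T .
\]
Each weight is therefore comparable to the squared distance between two rows of $X$, and $X$ is close to the explicit matrix $U$.
No rotation has to be found.
The resulting Lemma \ref{lem:weights} covers both norms and both LLA steps.
The only perturbation result we quote is Weyl's inequality for eigenvalues.

Section \ref{s:fcls} recalls the penalty and the algorithm.
Section \ref{s:theory} states the theorem and its high probability corollary, and checks that the original statement is a special case.
Appendices \ref{a:weights} and \ref{a:proofs} contain the entire proof.

\subsection{Related literature}

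The theorem and its two step strategy are due to \citet{carmichael2021}, whose proof is the only earlier one we know of.
That work builds on the theory of entrywise folded concave penalties \citep{fan2001, zou2008, fan2014}.
Our Lemma \ref{lem:kkt} is the standard Lasso optimality check \citep{wainwright2009, fan2014}, which the original proof also uses.

The idea of using projected cluster indicators as a basis for the bottom eigenspace comes from the structure theorem for spectral clustering of \citet{peng2017}.
See \citet{macgregor2022} for a simplified proof of that theorem and \citet{tyler2025} for extensions.
These papers control the squared projection error by Rayleigh quotients of the Laplacian $L$, which gives bounds linear in the perturbation.
We need quadratic bounds, so we use $L^2$ instead.
The resulting one line estimate \eqref{eq:resid} is not new.
It is an elementary case of the residual bound of \citet{davis1970}, and it is also the first step in the proof of Lemma C.2 of \citet{carmichael2021}.
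Our observation is that, given the hat matrix formula, nothing more about eigenvectors is needed.
Pairwise distances in a Laplacian embedding were also bounded recently by \citet{schnoering2026}, again through a Davis--Kahan theorem.

\subsection{Network constructions and notation} \label{ss:notation}

Let $D = \binom{d}{2}$ and index vectors in $\R^D$ by the edges $e = (ij)$, $1 \le i < j \le d$.
Let $z_e \in \R^d$ have entry $1$ at $i$, entry $-1$ at $j$ and zeros elsewhere.
The Laplacian of $x \in \R^D$ is
\[
\Lap(x) := \sum_e x_e z_e z_e^T .
\]
We write $|x|$ for the entrywise absolute value, $\|x\|_{\max}$ for its largest entry, and
$0 = \lambda_1(x) \le \dots \le \lambda_d(x)$ for the eigenvalues of $\Lap(|x|)$.
The positive semi-definite order is denoted by $\preceq$.
Weyl's inequality \citep[Section 4.3]{horn2013} gives
\begin{equation} \label{eq:weyl}
|\lambda_k(x) - \lambda_k(y)| \le \|\Lap(|x| - |y|)\|_{\op} \qquad \text{for all } k.
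\end{equation}

Fix a non-zero target $\beta^* \in \R^D$.
Its \textit{blocks} $C_1, \dots, C_K$ are the connected components, isolated vertices included, of the graph with edges $\{e : \beta^*_e \ne 0\}$.
Let $m := \max_k |C_k|$ and let $S$ be the set of all pairs lying in a common block.
The kernel of $\Lap(|\beta^*|)$ consists of the vectors that are constant on each block, so the \textit{target spectral gap} $\Delta := \lambda_{K+1}(\beta^*)$ is positive.

Let $U \in \R^{d \times K}$ have the orthonormal columns $|C_k|^{-1/2} \mathbf{1}_{C_k}$.
An edge joining different blocks $C_k$ and $C_l$ has $\|U^T z_e\|_2^2 = |C_k|^{-1} + |C_l|^{-1}$, so
\begin{equation} \label{eq:U}
U^T z_e = 0 \ \text{ for } e \in S,
\qquad
\|U^T z_e\|_2 \ge \sqrt{2/m} \ \text{ for } e \notin S .
\end{equation}
In particular, if $x_{S^c} = 0$ then $\Lap(|x|) U = 0$ and $\lambda_K(x) = 0$.

\section{Laplacian spectral regularization and the LLA algorithm} \label{s:fcls}

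Given a loss $\ell : \R^D \to \R$ and a tuning parameter $\tau > 0$, the FCLS problem is
\[
\underset{\beta \in \R^D}{\text{minimize}} \;\; \ell(\beta) + \frac12 \sum_{k=1}^d g_\tau(\lambda_k(\beta)).
\]
Here $g_\tau$ is a \textit{SCAD-like} penalty \citep{fan2014}.
This means that $g_\tau(0) = 0$, the derivative $g_\tau'$ is non-increasing on $[0, \infty)$, and for constants $a_0 \ge a_1 > 0$ and $b_2 > b_1 > 0$,
\[
g_\tau'(0) = a_0 \tau,
\qquad g_\tau' \ge a_1 \tau \ \text{ on } [0, b_1 \tau],
\qquad g_\tau' = 0 \ \text{ on } [b_2 \tau, \infty).
\]

Let $v_1, \dots, v_d$ be orthonormal eigenvectors of $\Lap(|x|)$ for $\lambda_1(x), \dots, \lambda_d(x)$.
The \textit{Laplacian coefficient} at $x$ is the vector $M \in \R^D_+$ with entries
\begin{equation} \label{eq:M}
M_e := \sum_{k=1}^d g_\tau'(\lambda_k(x)) \, (v_k^T z_e)^2 = z_e^T \, g_\tau'\big(\Lap(|x|)\big) \, z_e .
\end{equation}
An \textit{LLA step} from $x$ returns a solution of
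\begin{equation} \label{prob:step}
\underset{\beta \in \R^D}{\text{minimize}} \;\; \ell(\beta) + \frac12 \sum_e M_e |\beta_e| .
\end{equation}
Repeating this step from an initializer $\iter{0}$ produces the iterates $\iter{1}, \iter{2}, \dots$.

\section{Oracle properties of the FCLS penalty} \label{s:theory}

For weights $w \in \R^S_+$, the \textit{Lasso block oracle} problem is
\begin{equation} \label{prob:orc}
\underset{\beta \in \R^D}{\text{minimize}} \;\; \ell(\beta) + \frac12 \sum_{e \in S} w_e |\beta_e|
\qquad \text{subject to } \beta_{S^c} = 0 .
\end{equation}

\begin{assumption} \label{assu}
The loss $\ell$ is convex, $g_\tau$ is SCAD-like, and Problem \eqref{prob:orc} with $w = 0$ has a unique solution, the block oracle $\orc$.
\end{assumption}

Any hypothesis on $\nabla \ell(\beta)$ is understood to include that $\ell$ is differentiable at $\beta$.

\subsection{When the oracle is a fixed point}

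We start with a point that already has the right blocks.
The following is the algorithmic part of Theorem 3.1 of \citet{carmichael2021}.

\begin{theorem} \label{thm:one}
Suppose Assumption \ref{assu} holds and $\|\nabla_{S^c} \ell(\orc)\|_{\max} < a_0 \tau / m$.
If $x_{S^c} = 0$ and $\lambda_{K+1}(x) \ge b_2 \tau$, then the LLA step from $x$ returns $\orc$.
\end{theorem}

\subsection{When two LLA steps reach the block oracle}

The main theorem has two versions, which we index by $\nu \in \{\op, \frob\}$.
They measure the error of a point $x$ through $E = \Lap(|x| - |\beta^*|)$ by
\[
\varepsilon^{\op}(x) := \|E\|_{\op},
\qquad
\varepsilon^{\frob}(x) := \min\big( \|E\|_F, \ \sqrt{K} \|E\|_{\op} \big) \ge \varepsilon^{\op}(x).
\]
The corresponding sets of lightly penalized oracle solutions are
\begin{align*}
\B_t^{\op} &:= \{ \text{solutions of \eqref{prob:orc} for some } w \in \R^S_+ \text{ with } \|w\|_{\max} \le t \}, \\
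\B_t^{\frob} &:= \{ \text{solutions of \eqref{prob:orc} for some } w \in \R^S_+ \text{ with } \|w\|_{\max} \le t, \ \|w\|_1 \le mt/2 \}.
\end{align*}
Both sets contain $\orc$.

\begin{theorem} \label{thm:two}
Suppose Assumption \ref{assu} holds and Problem \eqref{prob:orc} has a unique solution for every $w$.
Fix $\nu \in \{\op, \frob\}$, $\rho \ge 0$ and $t \ge 4 a_0 \tau \rho^2$.
If
\begin{gather}
\lambda_K(\iter{0}) \le b_1 \tau \quad \text{and} \quad \lambda_{K+1}(\iter{0}) \ge b_2 \tau, \label{h:gap} \\
\frac{\varepsilon^{\nu}(\iter{0})}{\Delta} \le \min\Big( \rho, \ \frac{1}{4 \sqrt{m}} \Big), \label{h:init} \\
\|\nabla_{S^c} \ell(\beta)\|_{\max} \le \frac{a_1 \tau}{4 m} \quad \text{for all } \beta \in \B_t^{\nu}, \label{h:grad}
\end{gather}
then $\iter{1} \in \B_t^{\nu}$.
If also
\begin{equation} \label{h:eval}
\lambda_{K+1}(\beta) \ge b_2 \tau \quad \text{for all } \beta \in \B_t^{\nu},
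\end{equation}
then $\iter{s} = \orc$ for every $s \ge 2$.
\end{theorem}

Conditions \eqref{h:gap} and \eqref{h:init} make the first set of weights large between blocks and small within blocks.
Condition \eqref{h:grad} lets the large weights set the between block entries to zero.
Condition \eqref{h:eval} then allows Theorem \ref{thm:one} to remove the remaining shrinkage.

\begin{remark}[The original statement]
Theorem 3.2 of \citet{carmichael2021}, where $K$, $m$ and $\Delta$ are written $K^*_{\mathrm{cc}}$, $d^*_{\max}$ and $\triangle^*$, follows by taking $t = 2^5 a_0 \tau \rho^2$.
\begin{enumerate}
\item For this $t$, the sets $\B_t^{\op}$ and $\B_t^{\frob}$ are the two Lasso oracle sets of that paper.
Its Frobenius set also lists the constraint $\|w\|_2 \le 2^{9/2} \sqrt{m} \, a_0 \tau \rho^2 = t \sqrt{m/2}$.
This holds automatically because $\|w\|_2^2 \le \|w\|_{\max} \|w\|_1$.

\item The original assumes \eqref{h:init} with the smaller radius $2^{-6} \sqrt{a_1 / (a_0 m)}$ in place of $1/(4\sqrt{m})$, and \eqref{h:grad} with strict inequality.\footnote{The
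display defining the gradient condition in that paper prints $\nabla_{S^c} \ell(|\beta|)$, while its proofs and corollaries use $\nabla_{S^c} \ell(\beta)$, as we do.
The absolute value must be a misprint.
Take $d = 3$, $2\ell(\beta) = (\beta_{(12)} + 3)^2 + (\beta_{(12)} + \beta_{(13)} - 1)^2 + \beta_{(23)}^2$, $\rho = 0$ and $\iter{0} = \beta^* = \orc = (-1, 0, 0)$.
Then $\nabla_{S^c} \ell$ vanishes at $|\orc|$ but equals $(-2, 0)$ at $\orc$, so for small $\tau$ the first step leaves the oracle.}

\item The original states \eqref{h:eval} for the second smallest Laplacian eigenvalue of each block with at least two vertices.
When $\beta_{S^c} = 0$ the matrix $\Lap(|\beta|)$ is block diagonal and each of its $K$ blocks has smallest eigenvalue $0$.
The minimum of those second eigenvalues is therefore $\lambda_{K+1}(\beta)$, and the two conditions agree.
\end{enumerate}
\end{remark}

Now let the loss and the initializer be random.
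Put $C_\rho := (b_1 + b_2) \min\big(\rho, \frac{1}{4\sqrt{m}}, \frac{b_1}{b_1 + b_2}\big)$ and
\begin{gather*}
\delta^{\mathrm{init}} := \mathcal{P}\big( \varepsilon^{\nu}(\iter{0}) \ge C_\rho \tau \big),
\qquad
\delta^{\mathrm{resid}} := \mathcal{P}\Big( \sup_{\beta \in \B_t^{\nu}} \varepsilon^{\op}(\beta) \ge b_1 \tau \Big), \\
\delta^{\mathrm{grad}} := \mathcal{P}\Big( \sup_{\beta \in \B_t^{\nu}} \|\nabla_{S^c} \ell(\beta)\|_{\max} > \frac{a_1 \tau}{4m} \Big).
\end{gather*}
With $t = 2^5 a_0 \tau \rho^2$, the next result implies Corollary 3.2 of \citet{carmichael2021}.

\begin{corollary} \label{cor}
Suppose Assumption \ref{assu} holds, Problem \eqref{prob:orc} has a unique solution for every $w$, and $\Delta \ge (b_1 + b_2) \tau$.
Let $\nu, \rho, t$ be as in Theorem \ref{thm:two}.
Then $\iter{s} = \orc$ for all $s \ge 2$ with probability at least $1 - \delta^{\mathrm{init}} - \delta^{\mathrm{grad}} - \delta^{\mathrm{resid}}$.
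\end{corollary}

\section{Discussion}

Beyond the eigenvalues of the current point $x$, the proof needs only the size of $\Lap(|x|) U$.
This matrix depends on the between block entries of $x$ alone.
It is small at the initializer and zero afterwards, which is why one lemma handles every step.
Compared with the original theorem, the cap on the initial error in \eqref{h:init} is at least $16$ times larger and the bounds on the within block weights are $8$ times smaller.
We have not revisited the model specific probability bounds in Sections 4 and 5 of \citet{carmichael2021}.

\appendix

\section{Laplacian coefficient bounds} \label{a:weights}

\begin{lemma} \label{lem:weights}
Let $M$ be the Laplacian coefficient at $x \in \R^D$ and write $L = \Lap(|x|)$, $\lambda_k = \lambda_k(x)$.
Suppose $\lambda_{K+1} \ge b_2 \tau$ and $\|LU\|_{\op} \le \eta \lambda_{K+1}$, where $0 \le \eta < m^{-1/2}$.
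Then
\[
M_e \ge 2 g_\tau'(\lambda_K) \big( m^{-1/2} - \eta \big)^2 \ \text{ for } e \notin S,
\qquad
M_e \le \kappa := \frac{2 a_0 \tau \eta^2}{1 - \eta^2} \ \text{ for } e \in S .
\]
If moreover $\|LU\|_F \le \eta \lambda_{K+1}$, then $\|M_S\|_1 \le m \kappa / 2$.
\end{lemma}

\begin{proof}
Let $P = \sum_{k \le K} v_k v_k^T$ and split $U = X + R$, where $X = PU$ and $R = (I - P) U$.
Comparing eigenvalues in the basis $v_1, \dots, v_d$ shows $\lambda_{K+1}^2 (I - P) \preceq L^2$, so
\begin{equation} \label{eq:resid}
\lambda_{K+1}^2 \, R^T R \preceq (LU)^T (LU).
\end{equation}
Thus $\|R\|_{\op} \le \eta$, and $X^T X = I - R^T R$ has all its eigenvalues in $[1 - \eta^2, 1]$.
The $K$ columns of $X$ are therefore linearly independent.
They lie in the $K$ dimensional range of $P$, so they are a basis for it and
\begin{equation} \label{eq:hat}
X X^T \ \preceq \ P = X (X^T X)^{-1} X^T \ \preceq \ \frac{X X^T}{1 - \eta^2} .
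\end{equation}
In \eqref{eq:M} the factor $g_\tau'(\lambda_k)$ vanishes for $k > K$ and lies in $[g_\tau'(\lambda_K), a_0 \tau]$ for $k \le K$.
Hence $g_\tau'(\lambda_K) \, z_e^T P z_e \le M_e \le a_0 \tau \, z_e^T P z_e$, and \eqref{eq:hat} with $X = U - R$ gives
\begin{equation} \label{eq:sandwich}
g_\tau'(\lambda_K) \, \|U^T z_e - R^T z_e\|_2^2
\ \le \ M_e \ \le \
\frac{a_0 \tau}{1 - \eta^2} \, \|U^T z_e - R^T z_e\|_2^2 .
\end{equation}
Both entrywise bounds now follow from \eqref{eq:U} and $\|R^T z_e\|_2 \le \sqrt{2} \, \eta$.

For the last claim, taking traces in \eqref{eq:resid} gives $\|R\|_F \le \eta$.
The matrix $\sum_{e \in S} z_e z_e^T$ is block diagonal with blocks $|C_k| I - \mathbf{1} \mathbf{1}^T \preceq m I$.
Therefore $\sum_{e \in S} \|R^T z_e\|_2^2 \le m \|R\|_F^2 \le m \eta^2$.
Summing the upper bound in \eqref{eq:sandwich} over $S$ finishes the proof.
\end{proof}

\section{Proofs for Section \ref{s:theory}} \label{a:proofs}

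\subsection{Preliminary result}

\begin{lemma} \label{lem:kkt}
Let $\ell$ be convex and $M \in \R^D_+$, and suppose $\widetilde{\beta}$ is the unique solution of \eqref{prob:orc} with $w = M_S$.
If $|\nabla_e \ell(\widetilde{\beta})| < M_e / 2$ for all $e \notin S$, then $\widetilde{\beta}$ is the unique solution of \eqref{prob:step}.
\end{lemma}

\begin{proof}
Let $G = \nabla \ell(\widetilde{\beta})$ and let $F$ be the objective in \eqref{prob:step}.
By convexity of $\ell$, for every $\beta$,
\[
F(\beta) - F(\widetilde{\beta})
\ \ge \ \sum_e \Big[ G_e (\beta_e - \widetilde{\beta}_e) + \frac{M_e}{2} \big( |\beta_e| - |\widetilde{\beta}_e| \big) \Big].
\]
For $e \in S$, the first order condition for \eqref{prob:orc} says that $-G_e$ is a subgradient of $\frac{M_e}{2} |\cdot|$ at $\widetilde{\beta}_e$, so the bracket is non-negative.
For $e \notin S$ we have $\widetilde{\beta}_e = 0$, so the bracket is at least $(M_e / 2 - |G_e|) |\beta_e|$.
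Thus $F(\beta) > F(\widetilde{\beta})$ whenever $\beta_{S^c} \ne 0$.
Among points with $\beta_{S^c} = 0$, the unique minimizer of $F$ is $\widetilde{\beta}$ by assumption.
\end{proof}

\subsection{Proofs for main results}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Since $x_{S^c} = 0$ we have $\Lap(|x|) U = 0$ and $\lambda_K(x) = 0$.
Lemma \ref{lem:weights} with $\eta = 0$ gives $M_S = 0$ and $M_e \ge 2 a_0 \tau / m$ for $e \notin S$.
Now apply Lemma \ref{lem:kkt} with $\widetilde{\beta} = \orc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Let $L = \Lap(|\iter{0}|)$, $E = L - \Lap(|\beta^*|)$, $r = \varepsilon^{\nu}(\iter{0}) / \Delta$ and $\eta = 4r/3$.
Condition \eqref{h:init} gives $\eta \le 1 / (3 \sqrt{m})$ and $\|E\|_{\op} \le r \Delta \le \Delta / 4$, so $\lambda_{K+1}(\iter{0}) \ge 3 \Delta / 4$ by \eqref{eq:weyl}.
Because $LU = EU$,
\[
\|LU\|_{\op} \le r \Delta \le \eta \, \lambda_{K+1}(\iter{0}).
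\]
When $\nu = \frob$ the same bound holds for $\|LU\|_F$, since $\|EU\|_F \le \min(\|E\|_F, \sqrt{K} \|E\|_{\op})$.

By \eqref{h:gap}, Lemma \ref{lem:weights} applies at $\iter{0}$ with $g_\tau'(\lambda_K) \ge a_1 \tau$.
Its constant satisfies
\[
\kappa \le \frac{2 a_0 \tau (4 \rho / 3)^2}{1 - 1/9} = 4 a_0 \tau \rho^2 \le t,
\]
so the solution $\widetilde{\beta}$ of \eqref{prob:orc} with $w = M_S$ lies in $\B_t^{\nu}$.
For $e \notin S$, the lemma and \eqref{h:grad} give
\[
\frac{M_e}{2} \ge a_1 \tau \Big( \frac{2}{3 \sqrt{m}} \Big)^2 > \frac{a_1 \tau}{4 m} \ge |\nabla_e \ell(\widetilde{\beta})| .
\]
Lemma \ref{lem:kkt} now shows $\iter{1} = \widetilde{\beta} \in \B_t^{\nu}$.

Finally assume \eqref{h:eval}.
Since $\orc \in \B_t^{\nu}$ and $a_1 / 4 < a_0$, condition \eqref{h:grad} implies the gradient hypothesis of Theorem \ref{thm:one}.
That theorem shows that the LLA step sends every point of $\B_t^{\nu}$ to $\orc$.
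This applies to $\iter{1}$ and to $\orc$ itself, so $\iter{s} = \orc$ for all $s \ge 2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose none of the events defining $\delta^{\mathrm{init}}$, $\delta^{\mathrm{grad}}$ and $\delta^{\mathrm{resid}}$ occurs.
Then \eqref{h:grad} holds, and \eqref{h:init} holds because $(b_1 + b_2) \tau \le \Delta$.
Every $x \in \{\iter{0}\} \cup \B_t^{\nu}$ has $\varepsilon^{\op}(x) \le b_1 \tau$.
For these $x$, \eqref{eq:weyl} gives $\lambda_K(x) \le b_1 \tau$ and $\lambda_{K+1}(x) \ge \Delta - b_1 \tau \ge b_2 \tau$, which proves \eqref{h:gap} and \eqref{h:eval}.
Theorem \ref{thm:two} and the union bound give the claim.
\end{proof}

\end{document}
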